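\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\bf Unique determination of the isospin violating $\phi$ excitation in $e^+e^-\to\omega\pi^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The line shape of $e^+e^-\to\omega\pi^0$ near the $\phi$ mass admits two branching ratios for $\phi\to\omega\pi^0$, about $4\times10^{-5}$ and $7\times10^{-3}$. The choice between them has rested on models or on a minimal amplitude conjecture. We show that the conjecture is not a general rule, since the minimal solution can violate unitarity. We then select the solution from existing data, using $\phi\to\rho^0\pi^0$ as a phase reference. No model of the isospin violating transition and no new fitted parameter is needed. The real part of the interference parameter is predicted to shift between the $4\pi$ and $\pi^0\pi^0\gamma$ final states by $-0.057\pm0.022$ for the small solution and by $+0.055\pm0.022$ for the large one. The KLOE data give $-0.095\pm0.018$. This excludes the large solution at about five standard deviations and leaves KLOE's $(4.4\pm0.6)\times10^{-5}$ as the only one. The lower value found in an earlier effective Lagrangian fit is accounted for by initial-state radiation.
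\end{abstract}

\maketitle

PACS numbers: 13.25.-k, 13.66.Bc, 11.80.Gw

\section{Introduction}

A narrow vector meson can be seen in $e^+e^-$ annihilation even in channels to which it hardly couples, because its amplitude interferes with the continuum. The decay $\phi\to\omega\pi^0$, which breaks both isospin symmetry and the Okubo-Zweig-Iizuka rule, was found in this way by SND~\cite{snd-obs}. The most precise data come from KLOE~\cite{kloe08}, who measured the $\pi^+\pi^-\pi^0\pi^0$ ($4\pi$) and $\pi^0\pi^0\gamma$ final states and quoted $BR_{\phi\to\omega\pi^0}=(4.4\pm0.6)\times10^{-5}$. This number is the benchmark for calculations based on vector meson mixing and kaon loops~\cite{ak92,snd-ppg,lzz07}.

Li, Zhang and Zhao~\cite{lzz} fitted the KLOE data with a three-parameter effective Lagrangian model. They obtained $2.83\times10^{-5}$ and concluded that the extraction depends strongly on the line shape and the background. A far larger uncertainty was then noticed by Yuan, Mo and Wang~\cite{ymw1,ymw2}: the same cross section is reproduced exactly by a second solution, with a branching ratio near $7\times10^{-3}$. No gain in the precision of that cross section can separate the two. These authors conjectured that the solution with the smallest amplitudes is always the physical one. The same ambiguity is still met in current resonance fits~\cite{bes26,peng26}. Models favor the small solution for $\phi\to\omega\pi^0$, but they are what the measurement is meant to test. We know of no selection made from data alone.

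In this work we make that selection. The $\omega$ shares the decay modes $\pi^+\pi^-$ and $\pi^0\gamma$ with the $\rho^0$, so the isospin allowed $\phi\to\rho^0\pi^0$ amplitude serves as a reference wave in two final states. Each interference is known separately. The first was proposed as a phase probe in Ref.~\cite{aks74} and measured at the $\phi$ peak by KLOE~\cite{kloe03}. The second was calculated with vector meson dominance (VMD) by SND~\cite{snd-ppg}, whose work is the closest to ours. Our observation is that the two together eliminate the production amplitudes and fix the one sign that the line shape leaves open.

In Sec.~II we describe the ambiguity, examine the conjecture, and derive the relation that fixes the sign. Section~III applies it to the data, and Sec.~IV is a summary. All numbers are evaluated from the formulas below and published inputs. No new fit or simulation is involved.

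\section{The model}

\subsection{$\phi$ excitation and the two solutions}

We write $D_V(t)=M_V^2-t-iM_V\Gamma_V$ and
\be
x=\frac{s-M_\phi^2}{M_\phi\Gamma_\phi},\qquad
\chi=\frac{M_\phi\Gamma_\phi}{D_\phi(s)}=-\frac{1}{x+i},\qquad \im\chi=|\chi|^2 .
\ee
The transition $\gamma^*\to V\pi^0$ has a single form factor $A_V(s)$. Near the $\phi$ it is a pole plus a slowly varying term, so that
\be\label{Aw}
A_\omega\propto1-Z\chi=\frac{x+u+iv}{x+i},\qquad u\equiv\re Z,\quad v\equiv1+\im Z .
\ee
The $4\pi$ cross section and the branching ratio are
\be\label{shape}
\sigma=\sigma_0\,\frac{(x+u)^2+v^2}{x^2+1},\qquad
BR_{\phi\to\omega\pi^0}=\frac{\sigma_0\,[u^2+(1-v)^2]}{BR_{\omega\to3\pi}\,\sigma_\phi},
\ee
where $\sigma_0$ is the continuum cross section and $\sigma_\phi=12\pi BR_{\phi\to e^+e^-}/M_\phi^2$.

The line shape fixes $\sigma_0$, $u$ and $v^2$, whereas the branching ratio also needs the sign of $v$. This is the ambiguity of Refs.~\cite{ymw1,ymw2}. We call $v>0$ Solution~I and $v<0$ Solution~II. KLOE's values $u=0.106$ and $|v|=0.897$ make the two branching ratios differ by a factor of 165. The minimal amplitude conjecture states that $v\geq0$ in every channel.

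\subsection{Constraint from unitarity}

Consider an isolated resonance with any number of open partial waves $f$, and a background that is constant over its width. The hadronic $S$ matrix and the vector of production amplitudes are
\be
S=S_0+2i\chi\,gg^T,\qquad F=b+r\chi\,g ,
\ee
where $|F_f|^2$ is the cross section. Time reversal invariance makes $S$ symmetric. To lowest order in the photon coupling, unitarity requires $SS^*=1$ and $F=SF^*$.

Using $2i|\chi|^2=\chi-\chi^*$, the first condition gives $S_0S_0^*=1$ and $S_0g^*=(g^\dagger g)g$. Taking norms, $g^\dagger g=1$ and $S_0g^*=g$. Then
\be
SF^*=S_0b^*+\chi\,g\,(r^*+2i\,b^\dagger g),
\ee
and the second condition is equivalent to
\be\label{unit}
b=S_0b^*,\qquad b^\dagger g=\im r .
\ee

Each channel has the form (\ref{Aw}), with continuum $\sigma_f=|b_f|^2$ and $b_fZ_f=-rg_f$. Hence
\be\label{sums}
\sum_f\sigma_f|Z_f|^2=|r|^2,\qquad \sum_f\sigma_fZ_f=-r\,\im r .
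\ee
These are a form of the sum rules known for autoionizing atomic states~\cite{fano,starace}. They can be turned into a rule for the signs. The quantities
\be
H=\sum_f\sigma_f(u_f^2+v_f^2-1),\qquad U=\sum_f\sigma_fu_f
\ee
are the same for all solutions. Equation~(\ref{sums}) gives $H=|r|^2-2(\im r)^2$ and $U=-\re r\,\im r$, that is, $r^2=H-2iU$. The imaginary part of the second sum in Eq.~(\ref{sums}) then reads
\be\label{select}
\sum_f\sigma_fv_f=\sum_f\sigma_f-\frac12\left(\sqrt{H^2+4U^2}-H\right).
\ee
Only the left side depends on the signs of the $v_f$. Two sign assignments can both satisfy Eq.~(\ref{select}) only if $\sum\sigma_fv_f$ vanishes over the channels in which they differ. Apart from such coincidences, unitarity leaves exactly one solution. For a single elastic channel, the removal of the ambiguity by unitarity was discussed in Ref.~\cite{as21}.

The surviving solution need not be the minimal one. Take two channels with
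\be
S_0=1,\qquad g=(1,1)/\sqrt2,\qquad b=(3,1),\qquad r=2\sqrt2\,i ,
\ee
which satisfy Eq.~(\ref{unit}). Then $u_1=u_2=0$, $v_1=1/3$ and $v_2=-1$. The cross section in channel 2 is flat, although half of the decays go there. The conjecture would choose $v_2=+1$ and a vanishing branching ratio. The left side of Eq.~(\ref{select}) would then be 4, while the right side is 2. The conjecture therefore cannot justify Solution~I.

For the $\phi$, the two $\omega\pi^0$ solutions change the left side of Eq.~(\ref{select}) by 16~nb. We lack model-independent values of $\sigma_fv_f$ for the dominant channels at that accuracy, so we determine the sign of $v$ directly.

\subsection{$\rho^0\pi^0$ transition as a phase reference}

We make two assumptions. First, $A_\rho(s)$, like $A_\omega(s)$, is a $\phi$ pole plus a slowly varying term. Second, a $1^{--}$ system $\pi^+\pi^-$ or $\pi^0\gamma$ with mass near $M_\omega$ is described by $\rho^0$ and $\omega$ terms whose production and decay couplings factorize. The experimental fits that we use make the same assumptions. All couplings are arbitrary complex numbers, and nothing is assumed about the origin or size of $Z$.

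\subsubsection{Amplitude ratio at the $\phi$ peak}

The $\rho$-$\omega$ interferences in $e^+e^-\to\pi^+\pi^-$ and $e^+e^-\to\pi^0\gamma$ measure the phases
\be
\varphi_{\pi\pi}=\arg\frac{g_{\omega\gamma}\,g_{\omega\pi\pi}}{g_{\rho\gamma}\,g_{\rho\pi\pi}},\qquad
\varphi_{\pi\gamma}=\arg\frac{g_{\rho\gamma}\,g_{\rho\pi\gamma}}{g_{\omega\gamma}\,g_{\omega\pi\gamma}} .
\ee
The photon couplings $g_{V\gamma}$ cancel in the product of the two ratios, which is
\be\label{Lam}
\Lambda\equiv\frac{g_{\omega\pi\pi}\,g_{\rho\pi\gamma}}{g_{\rho\pi\pi}\,g_{\omega\pi\gamma}}
=\left[\frac{BR_{\omega\to\pi\pi}\,BR_{\rho\to\pi\gamma}}{BR_{\rho\to\pi\pi}\,BR_{\omega\to\pi\gamma}}\right]^{1/2}
e^{i(\varphi_{\pi\pi}+\varphi_{\pi\gamma})} .
\ee
A phase space correction of 1\% has been dropped.

KLOE's fit to the $\pi^+\pi^-\pi^0$ Dalitz plot~\cite{kloe03} contains the terms $-M_\rho^2/D_\rho-a_\omega e^{i\phi_\omega}M_\omega^2/D_\omega$ in the $\pi^+\pi^-$ mass. It therefore measures
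\be
a\equiv\frac{M_\omega^2}{M_\rho^2}\,a_\omega e^{i\phi_\omega}
=\left.\frac{A_\omega\,g_{\omega\pi\pi}}{A_\rho\,g_{\rho\pi\pi}}\right|_{x=x_0},
\ee
where $x_0$ corresponds to the energy of that sample. The ratio of the $\rho^0$ and $\omega$ terms in $\pi^0\pi^0\gamma$ is then known at this energy, including its phase:
\be\label{xi0}
\xi(x)\equiv\frac{A_\rho\,g_{\rho\pi\gamma}}{A_\omega\,g_{\omega\pi\gamma}},\qquad
\xi_0\equiv\xi(x_0)=\frac{\Lambda}{a}.
\ee

\subsubsection{Energy dependence}

The $\phi$ propagator cancels in $\xi$, and the zero of $A_\omega$ becomes a pole. With $y=x+u$ we can write $A_\rho\propto(1-\lambda y)/(x+i)$, where $\lambda$ describes the $\rho\pi$ continuum. Thus
\be\label{xi}
\xi=C\,\frac{1-\lambda y}{y+iv},\qquad C=\xi_0\,\frac{y_0+iv}{1-\lambda y_0},\qquad y_0=x_0+u .
\ee
The $3\pi$ continuum is at most of order 10~nb under a peak of about 600~nb~\cite{snd-3pi}. We therefore allow $|\lambda|\leq0.15$ with any phase. Starting from the measured $\xi_0$, the phase of $\xi$ turns in opposite directions for the two solutions.

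To see the effect on the cross section, let $t_i=(p_i+k)^2$, where $p_{1,2}$ are the pion momenta and $k$ is the photon momentum. The $\pi^0\pi^0\gamma$ amplitude is
\be
{\cal M}\propto A_\omega\,(\bm\Psi_\omega+\xi\,\bm\Psi_\rho),\qquad
\bm\Psi_V=\frac{\bm T_1}{D_V(t_1)}+\frac{\bm T_2}{D_V(t_2)} .
\ee
The two vector-vector-pseudoscalar vertices give, in the c.m. frame,
\be\label{T1}
\bm T_1=\bm p_2\times[(E_1\bm k-k_0\bm p_1)\times\bm\epsilon],
\ee
where $\bm\epsilon$ is the photon polarization. Exchanging the pions gives $\bm T_2$.

Let $I_{VV'}$ be the integral of $\bm\Psi_V^*\cdot\bm\Psi_{V'}$ over the accepted events, summed over polarizations. Define the overlaps $O=I_{\omega\rho}/I_{\omega\omega}$ and $O'=I_{\rho\rho}/I_{\omega\omega}$. The cross section is proportional to $|A_\omega|^2[1+2\re(O\xi)+O'|\xi|^2]$. With $c=OC$ and $d=O'|C|^2$, Eqs.~(\ref{Aw}) and (\ref{xi}) give
\be\label{sg}
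\sigma_{\pi\pi\gamma}\propto\frac{y^2+v^2+2\re[c\,(1-\lambda y)(y-iv)]+d\,|1-\lambda y|^2}{x^2+1}.
\ee
The numerator is quadratic in $x$. Equation~(\ref{sg}) thus has exactly the form (\ref{shape}) fitted by KLOE, with new parameters $u_\gamma$ and $v_\gamma^2$. The ratio of the linear and quadratic coefficients yields
\be\label{dufull}
\Delta u\equiv u_\gamma-u=\frac{\re c-v\,\im(c\lambda)-d\,\re\lambda}{1-2\re(c\lambda)+d|\lambda|^2}.
\ee
For $\lambda=0$ this reduces to our main relation,
\be\label{main}
\Delta u=-v\,\im(O\xi_0)+y_0\,\re(O\xi_0).
\ee
The terms in $\lambda$ will be included in the error.

Equation~(\ref{main}) is linear in $v$, and every other quantity in it is the same for both solutions. Since $y_0$ turns out to be close to zero, the two solutions predict opposite signs of $\Delta u$. An incoherent background from other $\phi$ decays only adds a constant to the numerator of Eq.~(\ref{sg}), and does not affect $\Delta u$.

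\subsubsection{Overlap integral}

KLOE require $750<\sqrt{t_1}<830$~MeV, where pion 1 gives the mass closest to $M_\omega$. Put $z=M_\omega^2-t_1$, which runs from $z_-=-0.0763$ to $z_+=0.0501$~GeV$^2$. Then $D_V(t_1)=z-z_V$, with
\be
z_\omega=0.00679\,i\ {\rm GeV}^2,\qquad z_\rho=(0.0115+0.1156\,i)\ {\rm GeV}^2 .
\ee
We have used $M_\omega=782.66$, $\Gamma_\omega=8.68$, $M_\rho=775.26$ and $\Gamma_\rho=149.1$~MeV. The dominant part of $I_{\omega\rho}$ is the $|\bm T_1|^2$ term. Its real part is positive for any acceptance and resolution, because for all $z$
\be\label{pos}
\re(D_\omega D_\rho^*)=z\,(z-\re z_\rho)+\im z_\omega\,\im z_\rho
\geq\im z_\omega\,\im z_\rho-\tfrac14(\re z_\rho)^2>0 .
\ee

To evaluate $O$ we take a uniform acceptance in the window. The polarization sums of Eq.~(\ref{T1}) are
\be
W_{ij}\equiv\sum_{\rm pol}\bm T_i\cdot\bm T_j=n_in_j+\tau_i\tau_j\,\bm p_{i'}\cdot\bm p_{j'},
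\ee
where $i'$ labels the other pion, $\tau_i=(t_i-m_\pi^2)/2$ and $n_i=\bm p_{i'}\cdot(E_i\bm k-k_0\bm p_i)$. In particular $W_{11}=\tau_1^2|\bm p_2|^2(1+\cos^2\theta)$, where $\theta$ is the angle between the photon and pion 2 in the rest frame of $p_1+k$.

Integrating $W_{11}$ over $t_2$ gives the weight $w\propto\tau_1^3|\bm p_2|^3/t_1$. Across the window it equals $w=1+\nu z$ to about 3\%, with $\nu=7.5$~GeV$^{-2}$. The integrals needed are
\be
J_V=\int_{z_-}^{z_+}\frac{w\,dz}{z-z_V}=\nu(z_+-z_-)+(1+\nu z_V)\ln\frac{z_+-z_V}{z_--z_V},
\ee
which gives $J_\omega=0.382+2.897i$ and $J_\rho=-0.085+0.904i$.

The terms containing $\bm T_2$ are nonresonant, since $t_2\leq s-t_1-2m_\pi^2\leq0.44$~GeV$^2$. In these small terms we replace $D_V(t_2)$ by $M_\rho^2-t_2$ and evaluate the averages over $\cos\theta$ at $t_1=M_\omega^2$. The three-point Gauss rule of Table~\ref{tab-w} gives
\be
X=\frac{\langle W_{12}/(M_\rho^2-t_2)\rangle}{\langle W_{11}\rangle}=0.84\ {\rm GeV}^{-2},\qquad
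Y=\frac{\langle W_{22}/(M_\rho^2-t_2)^2\rangle}{\langle W_{11}\rangle}=8.2\ {\rm GeV}^{-4}.
\ee
Using partial fractions for the direct term, we have
\be
I_{VV'}=\frac{J_{V'}-J_V^*}{z_{V'}-z_V^*}+X\,(J_{V'}+J_V^*)+Y\int_{z_-}^{z_+}w\,dz .
\ee
In GeV$^{-2}$, the direct part of $I_{\omega\rho}$ is $30.4+6.7i$ and the rest is $1.2-1.7i$, while $I_{\omega\omega}=428$ and $I_{\rho\rho}=8.6$. Hence
\be\label{O}
O=0.075\,e^{i9^\circ},\qquad O'=0.020 .
\ee

We assign errors of 20\% to $|O|$ and $15^\circ$ to its phase, to cover these approximations and the detector response. They are estimates. For comparison, omitting all the $\bm T_2$ terms changes the modulus by about 2\% and the phase by about $3^\circ$.

\subsection{Initial-state radiation}

Radiation enters in two places. The first is the value of $x_0$. The Dalitz plot sample is spread in energy, and its interference term measures $\langle A_\omega A_\rho^*\rangle/\langle|A_\rho|^2\rangle$. Up to terms in $\lambda$, the ratio $A_\omega/A_\rho$ is linear in $x$. Therefore $x_0$ is the mean of $x$ over the $3\pi$ events.

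The second concerns fits of Eq.~(\ref{shape}) to uncorrected data. The line shape can be written as $\sigma/\sigma_0=1-2\re[(Z+i|Z|^2/2)\chi]$. Folding the pole term with the soft-photon radiator~\cite{kf} gives
\be\label{isr}
\left(1+\frac{3\beta}{4}\right)\int_0^\infty d\zeta\,\beta\zeta^{\beta-1}\frac{M_\phi\Gamma_\phi}{D_\phi+s\zeta}=K\chi,\qquad
K=\left(1+\frac{3\beta}{4}\right)\frac{\pi\beta}{\sin\pi\beta}\left(\frac{D_\phi}{s}\right)^{\beta},
\ee
with $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.066$. For $|x|\leq2$ one has $|K|=0.74$--$0.78$, whereas the continuum is multiplied by 0.89~\cite{kloe08}. For small $Z$, the apparent value of $\sigma_0|Z|^2$ is therefore reduced by approximately
\be\label{red}
|K|^2/0.89=0.61\mbox{--}0.68 .
\ee

\section{Numerical results}

The inputs are listed in Table~\ref{tab-in}. All phases refer to propagators with the sign of $i\Gamma$ used in $D_V$. For the Dalitz plot we take KLOE's least constrained fit, called (c) in Ref.~\cite{kloe03}. Equations~(\ref{Lam}) and (\ref{xi0}) give
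\be
\Lambda=(8.5\pm0.6)\times10^{-3}\,e^{i(101\pm5)^\circ},\qquad
\xi_0=(0.93\pm0.10)\,e^{i(107\pm9)^\circ},
\ee
and with Eq.~(\ref{O}),
\be\label{Oxi}
O\xi_0=(0.069\pm0.016)\,e^{i(116\pm17)^\circ}.
\ee

The Dalitz plot was recorded at 1019.4~MeV, and radiation lowers the mean $3\pi$ energy by 0.13~MeV~\cite{kloe03}. With $M_\phi=1019.46$~MeV, $\Gamma_\phi=4.25$~MeV and an allowance of 0.2~MeV on the energy, we find $y_0=0.02\pm0.10$. It follows that $|c|=0.062$ and $d=0.014$.

Equation~(\ref{main}) now predicts
\be\label{pred}
\Delta u=-0.057\pm0.022\quad\mbox{(Solution I)},\qquad
\Delta u=+0.055\pm0.022\quad\mbox{(Solution II)}.
\ee
The error is a quadratic sum of five terms. The modulus and phase of $O\xi_0$ contribute 0.013 and 0.008, and $y_0$ contributes 0.003. The largest effect of $\lambda$ in Eq.~(\ref{dufull}) is 0.012.

The fifth term comes from $\rho^0\to3\pi$, which puts a weak reference wave into the $4\pi$ channel as well. With $BR_{\rho\to3\pi}\simeq10^{-4}$~\cite{pdg}, its strength relative to $\xi$ is
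\be
\left[\frac{BR_{\rho\to3\pi}\,BR_{\omega\to\pi\gamma}}{BR_{\omega\to3\pi}\,BR_{\rho\to\pi\gamma}}\right]^{1/2}\simeq0.15,
\ee
so it contributes about $0.15|c|=0.009$. As in Ref.~\cite{kloe08}, we do not subtract this wave when defining the branching ratio.

The two KLOE line shapes give
\be\label{meas}
\Delta u=0.011-0.106=-0.095\pm0.018 .
\ee
Solution~I agrees with this within $1.4\sigma$. Solution~II has the wrong sign and lies $5.3\sigma$ away. We conclude that $v>0$, so that
\be\label{BR}
\im Z=-0.103\pm0.005,\qquad BR_{\phi\to\omega\pi^0}=(4.4\pm0.6)\times10^{-5}
\ee
is the only solution compatible with the data. Several checks and consequences follow.

i) The conclusion rests on signs. The measured $\Delta u$ is negative by $5.3$ of its own standard deviations. For Solution~II to give a negative value, the phase in Eq.~(\ref{Oxi}) would have to be wrong by about $60^\circ$, whatever the modulus. Using Dalitz fit (a) of Ref.~\cite{kloe03} changes the predictions to about $\mp0.066$ and strengthens the exclusion. Interference with $\phi\to S\gamma$, where $S$ is a scalar meson, is at most 1.4\% of the cross section and is part of KLOE's systematic error. It corresponds to at most 0.013 in $\Delta u$. Adding that amount again as a separate error leaves $4.8\sigma$.

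ii) The effect is visible without a fit. By Eqs.~(\ref{shape}) and (\ref{sg}), the part of $\sigma_{\pi\pi\gamma}/\sigma_{4\pi}$ that is odd in $y$ is proportional to $\Delta u\,y/(y^2+v^2)$. The ratio must fall across the resonance for Solution~I and rise for Solution~II. In Table~1 of Ref.~\cite{kloe08}, the ratio of visible cross sections averages $0.0975\pm0.0021$ at 1017.20 and 1018.15~MeV. It averages $0.0838\pm0.0016$ at 1022.30 and 1023.00~MeV. A straight line between the two outermost scan points accounts for only a tenth of this fall.

iii) The even part gives a further test. For $\lambda=y_0=0$, the constant term in the numerator of Eq.~(\ref{sg}) implies
\be
v_\gamma^2+(\Delta u)^2=v^2\,[\,1+2\re(O\xi_0)+O'|\xi_0|^2\,].
\ee
The line shapes then give $\re(O\xi_0)=-0.058\pm0.010$, while Eq.~(\ref{main}) gives $\im(O\xi_0)=\pm(0.106\pm0.020)$. The phase is $(+119\pm6)^\circ$ for Solution~I and $(-119\pm6)^\circ$ for Solution~II, against $(116\pm17)^\circ$ in Eq.~(\ref{Oxi}). The modulus, $0.12\pm0.02$ in both cases, is about $2\sigma$ above Eq.~(\ref{Oxi}). We have not counted this test in the significance, because the even part is sensitive to incoherent $\phi$ backgrounds.

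iv) The three auxiliary fits have mirror solutions of their own, but independently measured rates exclude them. In $e^+e^-\to\pi^+\pi^-$ the mirror solution has $BR_{\omega\to\pi\pi}\simeq70\%$~\cite{ymw1}, which contradicts the observed $\omega$ decays.

In $e^+e^-\to\pi^0\gamma$ the two pole coefficients are nearly equal, so the zero lies about midway between the poles. Reflecting it multiplies the $\rho$ coefficient by about $(3\Gamma_\rho+\Gamma_\omega)/(\Gamma_\rho-\Gamma_\omega)=3.2$. This would make $BR_{\rho^0\to\pi^0\gamma}$ ten times larger than $BR_{\rho^\pm\to\pi^\pm\gamma}=(4.5\pm0.5)\times10^{-4}$~\cite{pdg}.

In the Dalitz plot, the published solution gives $\sigma(\omega\pi^0,\,\omega\to\pi^+\pi^-)=92\pm15$~pb~\cite{kloe03}. This matches the 0.10~nb expected from the visible $4\pi$ cross section for either sign of $v$. The mirror solution would be two orders of magnitude larger.

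v) The value $2.83\times10^{-5}$ of Ref.~\cite{lzz} is not a third solution. Table~\ref{tab-isr} evaluates Eq.~(\ref{shape}) with the Fit-II parameters of that work, $\sigma_0=7.12$~nb and $Z=0.065-0.103i$. The result follows the visible cross section to about 2\%, and lies 6--13\% below the radiatively corrected one. We infer that this fit describes the uncorrected data. Its value of $\sigma_0|Z|^2$ is 0.106~nb, against KLOE's 0.172~nb. The ratio 0.61 agrees with Eq.~(\ref{red}), so radiation accounts for the deficit without any change in the background model.

vi) Equation~(\ref{xi}) gives a prediction that needs neither $\Lambda$ nor $O$. Since $a\propto y+iv$, the Dalitz phase $\phi_\omega$ should decrease by about $45^\circ$ when the mean $3\pi$ energy is raised by 1.9~MeV from the KLOE point. It should increase by the same amount when the energy is lowered. The $\rho\pi$ continuum changes this by at most $8^\circ$. Solution~II would give the opposite rotation.

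\section{Summary}

The $e^+e^-\to\omega\pi^0$ line shape leaves one sign undetermined, and with it a factor of 165 in the $\phi\to\omega\pi^0$ branching ratio. Unitarity imposes the selection rule (\ref{select}) on such signs, and a two-channel example shows that the minimal amplitude conjecture can contradict it.

We have determined the sign from the interference with $\rho^0\pi^0$. Equation~(\ref{main}) relates it to measured phases and a kinematic overlap, without reference to meson loops, cutoffs or excited $\rho$ states. The large solution is excluded at about five standard deviations. The central value and error in Eq.~(\ref{BR}) are KLOE's. What is new is that this solution is selected by the data, and that the smaller result of Ref.~\cite{lzz} is explained by initial-state radiation.

The quoted significance treats the published errors as uncorrelated and includes an estimated error on the overlap. A measurement of the $\pi^+\pi^-\pi^0$ Dalitz phase on both sides of the $\phi$ peak would test the result independently of that estimate.

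\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\cos\theta$ & Weight & $t_2$ (GeV$^2$) & $W_{11}$ & $W_{12}$ & $W_{22}$\\ \hline
$+\sqrt{3/5}$ & $5/18$ & 0.085 & 4.15 & $-1.04$ & 0.32\\
$0$ & $8/18$ & 0.216 & 2.60 & $-0.45$ & 2.07\\
$-\sqrt{3/5}$ & $5/18$ & 0.348 & 4.15 & $3.64$ & 5.00\\ \hline
\end{tabular}
\caption{Polarization sums, in $10^{-3}$~GeV$^6$, at $s=M_\phi^2$ and $t_1=M_\omega^2$.}
\label{tab-w}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
Quantity & Value & Ref.\\ \hline
$\sigma_0$ $(4\pi)$ & $7.89\pm0.06\pm0.07$ nb & \cite{kloe08}\\
$\re Z$ $(4\pi)$ & $0.106\pm0.007\pm0.004$ & \cite{kloe08}\\
$\im Z$ $(4\pi)$ & $-0.103\pm0.004\pm0.003$ & \cite{kloe08}\\
$\re Z$ $(\pi^0\pi^0\gamma)$ & $0.011\pm0.015\pm0.006$ & \cite{kloe08}\\
$\im Z$ $(\pi^0\pi^0\gamma)$ & $-0.154\pm0.007\pm0.004$ & \cite{kloe08}\\ \hline
$a_\omega$, fit (c) & $(9.0\pm0.7\pm0.3)\times10^{-3}$ & \cite{kloe03}\\
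$\phi_\omega$, fit (c) & $-0.10\pm0.10\pm0.07$ rad & \cite{kloe03}\\
$a_\omega$, fit (a) & $(7.1\pm0.6\pm0.8)\times10^{-3}$ & \cite{kloe03}\\
$\phi_\omega$, fit (a) & $-0.22\pm0.11\pm0.04$ rad & \cite{kloe03}\\ \hline
$\varphi_{\pi\pi}$ & $(113.7\pm1.3\pm2.0)^\circ$ & \cite{snd-pipi}\\
$\varphi_{\pi\gamma}$ & $(-12.7\pm4.5)^\circ$ & \cite{snd-pig}\\
$BR_{\rho^0\to\pi^0\gamma}$ & $(4.20\pm0.52)\times10^{-4}$ & \cite{snd-pig}\\
$BR_{\omega\to\pi^0\gamma}$ & $(8.88\pm0.18)\%$ & \cite{snd-pig}\\
$BR_{\omega\to\pi^+\pi^-}$ & $(1.53\pm0.12)\%$ & \cite{pdg}\\ \hline
\end{tabular}
\caption{Experimental inputs. The values of $\im Z$ are used only through $|1+\im Z|$. We set $BR_{\rho\to\pi\pi}=1$.}
\label{tab-in}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}\hline
$\sqrt s$ (MeV) & Fit-II parameters~\cite{lzz} & Visible~\cite{kloe08} & Corrected\\ \hline
1009.90 & 6.33 & $6.20\pm0.06$ & 6.94\\
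1018.15 & 5.66 & $5.60\pm0.06$ & 6.00\\
1019.75 & 5.92 & $6.04\pm0.05$ & 6.71\\
1023.00 & 7.37 & $7.41\pm0.07$ & 8.51\\
1029.95 & 7.86 & $7.84\pm0.07$ & 8.84\\ \hline
\end{tabular}
\caption{The $4\pi$ cross section in nb. The second column uses Eq.~(\ref{shape}) with KLOE's relative continuum slope of 0.81\% per MeV. The last column is the visible cross section divided by the radiative correction tabulated in Ref.~\cite{kloe08}.}
\label{tab-isr}
\end{table}

\end{document}
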